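# Competing with the Best Discretisation in Dynamic Discretisation Discovery for Continuous-Time Service Network Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic Discretisation Discovery (DDD) solves a time-dependent problem through a sequence of relaxations on coarse time discretisations. It rests on the hope that, when a small discretisation suffices to prove optimality, a comparably small one is discovered in few iterations. We turn this hope into a theorem for continuous-time service network design. We give a deterministic refinement rule that matches the lower bound of *every* discretisation with $s$ time points within $O(s\log M)$ iterations, using only $O(\mu s)$ time points. Here $M$ is the size of the full discretisation and $\mu$ bounds the number of consolidations involved in the conflicts of one solution. The rule knows neither $s$ nor $\mu$, and each refinement takes time polynomial in the input length and $s$.

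Existing rules, including optimal refinement, have no such guarantee: they can need $2^n$ iterations when $3n+1$ time points suffice. We also show that our bounds are essentially best possible. For rules guided by conflicts, the iteration bound is tight up to a constant factor, a budget of $\beta s$ time points forces $e^{\Omega(\mu/\beta)}$ iterations, and never removing time points costs a logarithmic factor. For arbitrary algorithms, improving the factor $\mu$ to $\mu^{1-\varepsilon}$ is $\Sigma_2^p$-hard.

---

## 1 Introduction

A carrier that consolidates small shipments must decide how each shipment is routed, which shipments share a vehicle, and when the vehicles leave. The continuous-time service network design problem combines these decisions. Its time-expanded integer program is too large to solve at fine time resolutions, which led Boland et al. [2] to introduce dynamic discretisation discovery (DDD). The method underlies the best exact algorithms for this problem [12, 14, 16, 18] and has been applied to many others [3].

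A DDD algorithm maintains a set of time points that defines a relaxation. It solves the relaxation and stops if the solution can be carried out with the true travel times. Otherwise it changes the time points and repeats. The method is attractive if some small discretisation proves optimality and the algorithm finds one of similar size quickly. The first condition is a property of the instance. The second is the task of the refinement rule.

Refinement rules have mainly been compared by experiment. Marshall et al. [14] and Shu et al. [16] identify *conflicts* in the current solution and insert time points that exclude them. Most recently, Helber, Bachtler and Wüllner [12], extending [19], compute a minimum discretisation that fixes all conflicts seen so far. They describe the design of a rule as a trade-off between the size of the relaxations and the number of iterations. They also point out that it would be enough to exclude conflicts from optimal solutions, and that it is unclear which time points can safely be removed.

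These works prove termination by showing that solutions do not recur. That argument does not relate the effort of the algorithm to the number of time points that the instance needs. We therefore ask:

> *If a small discretisation proves optimality, can DDD find a comparably small one in few iterations?*

To our knowledge, no guarantee of this kind has been proved for DDD. The condensed networks of Fleischer and Skutella [10] have size bounds, but they are uniform and give approximations for flows over time.

Our approach treats DDD as an implicit hitting set problem [6] whose sets are unions of few intervals. This makes techniques from geometry and learning theory available. Iterative reweighting comes from Littlestone [13], Clarkson [7], and Brönnimann and Goodrich [4]. Halving and sampling a set of candidates are standard in exact learning [5, 13]. Bisecting time buckets has been used as a heuristic [15], and Even and Smorodinsky [9] determined the competitive ratio for hitting single intervals online. Our lower bounds adapt their adversary, Angluin's approximate fingerprints [1], and Umans' use of dispersers [17] (see also [8]).

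Let $s$ be the size of the discretisation we compete with, $M$ the size of the full one, and $H$ the time horizon. Let $\mu$ be the largest number of conflicting consolidations in a solution that costs at most the optimum. Our contributions are:

- We give an efficient rule that needs $O(s\log M)$ iterations and $O(\mu s)$ time points (Theorem 6).
- With unlimited computation in the refinement step, we remove the dependence on $H$ altogether. We also bound the iterations needed with $\beta s$ time points, for every integer $\beta\ge1$ (Theorem 8).
- We show that established rules, including optimal refinement, can be exponentially worse in both iterations and size (Theorem 9).
- We prove that $\beta s$ time points force $e^{\Omega(\mu/\beta)}$ iterations for every rule guided by conflicts (Theorem 12). This determines the trade-off up to a logarithmic factor in the exponent. For algorithms of any kind, a factor $\mu^{1-\varepsilon}$ is $\Sigma_2^p$-hard (Theorem 13).
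- For rules guided by conflicts, we show that our iteration bound is tight. We also show that $\Theta(\mu s\log H)$ time points are necessary and sufficient if none may be removed (Theorems 4 and 14).

## 2 The Continuous-Time Service Network Design Problem

We use the model of [12]. All intervals consist of integers, and $\log$ has base 2 unless another base is shown.

An instance has a directed graph $D$ with $m$ arcs and a set $\mathcal K$ of commodities. An arc $a$ has an integer travel time $\tau(a)>0$, a vehicle cost $f(a)$ and a vehicle capacity $u(a)$. A commodity $k$ has an origin $o_k$, a destination $d_k$, a quantity $q_k$, flow costs $c_k(a)$, an integer release time $r_k\ge0$ and an integer deadline $\ell_k$. The horizon is $H=\max_k\ell_k+1$.

A *solution* $S$ chooses an $o_kd_k$-path $P_k$ for each $k$ and partitions the commodities using each arc $a$ into *consolidations* $c=(a,\kappa)$. We write $a(c)=a$ and $\tau(c)=\tau(a)$. The cost of $S$ is
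$$\sum_{k}\sum_{a\in P_k}c_k(a)+\sum_{(a,\kappa)}f(a)\Big\lceil \sum_{k\in\kappa}q_k\big/u(a)\Big\rceil .$$
The solution is *implementable* if its consolidations can be given dispatch times that respect all release times, travel times and deadlines. We assume that an implementable solution exists and denote the least cost of one by $\mathrm{OPT}$.

For $a=vv'$, the *window* of $k$ on $a$ is $I_k(a)=[\underline t_k(a),\overline t_k(a)]$, where
$$\underline t_k(a)=r_k+\operatorname{dist}_\tau(o_k,v),\qquad \overline t_k(a)=\ell_k-\operatorname{dist}_\tau(v',d_k)-\tau(a).$$
We only consider solutions with $I_k(a)\neq\emptyset$ for all $a\in P_k$, since no other is feasible for any relaxation below. For $c=(a,\kappa)$, put $\underline t(c)=\max_{k\in\kappa}\underline t_k(a)$ and $\overline t(c)=\min_{k\in\kappa}\overline t_k(a)$.

The *consolidation graph* of $S$ has the consolidations as its nodes. It has an arc $cc'$ whenever some commodity uses $c'$ directly after $c$.

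## 3 Dynamic Discretisation Discovery as a Hitting Set Problem

### 3.1 The Relaxed Problem

Let $X=A(D)\times[1,H-1]$ be the set of *time points*, and assume $M=|X|\ge2$. A *discretisation* is a subset $T\subseteq X$. On arc $a$, the times $T_a=\{0,H\}\cup\{t:(a,t)\in T\}$ divide $[0,H)$ into intervals $[t,t')$. The times $0$ and $H$ are always present and are not counted in $|T|$.

A solution is *$T$-representable* if every consolidation $c=(a,\kappa)$ can be given an interval $h(c)$ of $T_a$ such that

1. $h(c)$ meets $I_k(a)$ for all $k\in\kappa$, and
2. $\min h(c)+\tau(c)\le\max h(c')$ for all arcs $cc'$ of the consolidation graph.

Implementable solutions are $T$-representable for every $T$, and $X$-representable solutions are implementable [12, Section 3.1]. Let $\mathrm{LB}(T)\le\mathrm{OPT}$ be the least cost of a $T$-representable solution. In one *iteration*, the rule selects $T$ and a solver returns one $T$-representable solution of cost $\mathrm{LB}(T)$.

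**Definition (Tight and conclusive discretisations).** A discretisation $T$ is *tight* if $\mathrm{LB}(T)=\mathrm{OPT}$. It is *conclusive* if every $T$-representable solution of cost $\mathrm{LB}(T)$ is implementable. We let $s^*\ge1$ be the least integer such that a conclusive discretisation with at most $s^*$ points exists.

Conclusive discretisations are tight. The following observation is a convenient way of verifying representability.

**Observation 1.** Suppose that times $\alpha(c)\le\omega(c)$ in $[0,H)$ satisfy
$$\omega(c)\ge\underline t(c),\qquad\alpha(c)\le\overline t(c),\qquad\alpha(c)+\tau(c)\le\omega(c')$$
for all nodes $c$ and arcs $cc'$ of the consolidation graph. If $T_{a(c)}$ misses $(\alpha(c),\omega(c)]$ for every $c$, then $S$ is $T$-representable.

*Proof.* Let $h(c)$ be the interval containing both $\alpha(c)$ and $\omega(c)$. ∎

When $\alpha(c)=\omega(c)=t$, we say that $c$ is *dispatched at $t$*.

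### 3.2 Conflicts and Cuts

Write $\lfloor t\rfloor_{T,c}$ for the largest element of $T_{a(c)}$ that is at most $t$.

**Definition (Too-long paths).** A walk $c_1\ldots c_n$ in the consolidation graph has *real times* $t_i$ and *$T$-relaxed times* $\pi_i$, given by
$$t_1=\pi_1=\underline t(c_1),\qquad t_{i+1}=t_i+\tau(c_i),\qquad\pi_{i+1}=\lfloor\pi_i\rfloor_{T,c_i}+\tau(c_i).$$
It is a *too-long path* if $t_n>\overline t(c_n)$. It is *$T$-relaxed too-long* if $\lfloor\pi_n\rfloor_{T,c_n}>\overline t(c_n)$.

Since $\pi_i\le t_i$, relaxed too-long paths are too-long. These notions and the next lemma are the consolidation-graph versions of those in [12, 16].

**Lemma 2.** A solution is $T$-representable if and only if it has no $T$-relaxed too-long path. It is implementable if and only if it has no too-long path.

*Proof.* Given intervals $h$, induction along a walk gives $\pi_i\le\max h(c_i)$. Hence $\lfloor\pi_i\rfloor_{T,c_i}\le\min h(c_i)\le\overline t(c_i)$. Conversely, suppose that no walk is relaxed too-long. Let $\omega(c)$ be the largest final relaxed time of a walk ending at $c$, and let $\alpha(c)=\lfloor\omega(c)\rfloor_{T,c}$. Then $\alpha(c)\le\overline t(c)<H$, so $\omega(c)<H$ and Observation 1 applies.

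A solution without too-long paths is thus $X$-representable and hence implementable. In an implementable solution, the dispatch time of $c_n$ lies between $t_n$ and $\overline t(c_n)$, so no walk is too-long. ∎

**Definition (Conflict graph).** The *conflict graph* $\Gamma_S$ is the union of all too-long paths of $S$. We let $\mu\ge1$ be the least integer such that $\Gamma_S$ has at most $\mu$ nodes for every $S$ of cost at most $\mathrm{OPT}$.

Note that $\mu\le|\mathcal K|\cdot|V(D)|$, whatever the time resolution.

Existing rules look for time points that are *sufficient* to exclude $S$. To compete with an unknown discretisation, we need a condition that is *necessary*.

**Definition (Cut).** Let $S$ be $T$-representable. For $c\in\Gamma_S$, let $\omega(c)$ be the largest final $T$-relaxed time of a walk in $\Gamma_S$ ending at $c$. The *cut* of $S$ is
$$G(S,T)=\bigcup_{c\in\Gamma_S}\{a(c)\}\times\big(\lfloor\omega(c)\rfloor_{T,c},\,\omega(c)\big].$$

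We call a set $\{a\}\times I\subseteq X$, with $I$ an interval, a *segment*.

**Lemma 3.** The cut $G(S,T)$ is disjoint from $T$ and is a union of at most $|V(\Gamma_S)|$ segments. Every discretisation $T^*$ for which $S$ is not representable contains a point of it. The cut can be computed in time polynomial in the input length and $|T|$.

*Proof.* Write $\alpha(c)=\lfloor\omega(c)\rfloor_{T,c}$. By Lemma 2, $\alpha(c)\le\overline t(c)<H$, so $\omega(c)<H$. The first sentence now follows from the definition.

Let $T^*$ miss the cut, and suppose that $c_1\ldots c_n$ is $T^*$-relaxed too-long, with relaxed times $\pi_i^*$. This walk is too-long, so it lies in $\Gamma_S$. We have $\pi_1^*\le\omega(c_1)$. If $\pi_i^*\le\omega(c_i)$, then $\lfloor\pi_i^*\rfloor_{T^*,c_i}\le\alpha(c_i)$, because $T^*$ has no point on $a(c_i)$ in $(\alpha(c_i),\omega(c_i)]$. For $i<n$, this gives
$$\pi_{i+1}^*\le\alpha(c_i)+\tau(c_i)\le\omega(c_{i+1}).$$
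By induction, $\lfloor\pi_n^*\rfloor_{T^*,c_n}\le\alpha(c_n)\le\overline t(c_n)$, a contradiction. So $S$ is $T^*$-representable by Lemma 2.

We find $\Gamma_S$ as in the preprocessing of [12, Section 4.4]. Let $t_{\max}(c)$ be the supremum of the final real times of walks ending at $c$. Let $t_{\min}(c)$ be the infimum of $\overline t(c_n)-\sum_{i<n}\tau(c_i)$ over walks starting at $c$. Both can be computed by the Bellman–Ford algorithm, with cycles giving infinite values. A node $c$ is in $\Gamma_S$ exactly if $t_{\max}(c)>t_{\min}(c)$, and an arc $cc'$ exactly if $t_{\max}(c)+\tau(c)>t_{\min}(c')$.

Finally, $\omega$ is obtained by starting from $\underline t$ and raising labels along the arcs of $\Gamma_S$. Each label takes at most $|T|+2m+1$ values. ∎

## 4 Competitive Refinement Rules

Throughout this section, $T^*$ is an arbitrary discretisation with at most $s$ points, where $s\ge1$. The rule does not know $T^*$.

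**Definition (Matching a discretisation).** An iteration *matches* $T^*$ if the returned solution is $T^*$-representable.

If an iteration with discretisation $T$ matches $T^*$, then $\mathrm{LB}(T)\ge\mathrm{LB}(T^*)$. If $T^*$ is also conclusive, the returned solution costs at most $\mathrm{OPT}=\mathrm{LB}(T^*)$. It is then implementable, and DDD stops. By Lemma 3, **until $T^*$ is matched, it meets every cut.**

### 4.1 Bisection

The *bisection rule* starts from any discretisation. In each iteration, it splits every interval of $T$ that meets $G(S,T)$ into two parts whose lengths differ by at most one.

**Theorem 4.** The bisection rule matches $T^*$ within $s\lceil\log H\rceil+1$ iterations and inserts at most $\mu s\lceil\log H\rceil$ time points until then. The iteration bound remains valid if arbitrary further points are inserted.

*Proof.* In an iteration that does not match $T^*$, some $p\in T^*$ lies in the cut. Since $p\notin T$, the interval containing $p$ has length $L\ge2$. Afterwards it has length at most $\lceil L/2\rceil$. This happens at most $\lceil\log H\rceil$ times for each $p$. Each iteration splits at most $\mu$ intervals. ∎

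Any rule that only inserts points can therefore be given this iteration bound by adding midpoints.

### 4.2 Reweighting

To save the factor $\log H$ in size, we must remove time points. We record in weights how often each point has appeared in a cut, and rebuild the discretisation from the weights in every iteration.

Order $X$ by arc and then by time. Consider weights $w\colon X\to\mathbb R_{\ge0}$ with total $W$ and an integer $B\ge1$. For $j\in[1,B]$, let $p_j$ be the first point at which the cumulative weight is at least $jW/B$. Put $T(w,B)=\{p_1,\dots,p_B\}$.

**Observation 5.** A segment disjoint from $T(w,B)$ has weight at most $W/B$.

*Proof.* The segment lies before $p_1$, strictly between some $p_j$ and $p_{j+1}$, or after $p_B$. Each of these ranges has weight at most $W/B$. ∎

**Algorithm 1 (DDD with reweighting).** The parameter is an integer $\lambda\ge8$. Set $R=\lceil2\log_\lambda M\rceil$ and $\nu=1$. For $\sigma=1,2,4,\dots$, run a *phase*: set $w\equiv1$ and repeat the following steps until $R\sigma$ updates have been made.

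1. Solve the relaxation for $T=T(w,\lambda\nu\sigma)$, obtaining $S$.
2. If $S$ is implementable, return it.
3. Compute $G=G(S,T)$ and the number $g$ of its maximal segments.
4. If $g>\nu$, set $\nu=2g$. Otherwise make an *update*: multiply $w$ by $\lambda$ on $G$.

Here $\sigma$ and $\nu$ serve as estimates of $s$ and $\mu$. A single update need not exclude $S$, and earlier solutions may reappear. Progress is measured by the weights alone.

**Theorem 6.** For every discretisation $T^*$ with at most $s$ points, Algorithm 1 matches $T^*$ within
$$4s\lceil2\log_\lambda M\rceil+\log(2\min\{\mu,M\})$$
iterations. Until then, every discretisation has at most $4\lambda\mu s$ points, and every refinement takes time polynomial in the input length, $\lambda$ and $s$.

In particular, for $\lambda=8$ the algorithm returns an optimal solution after $O(s^*\log M)$ iterations and never uses more than $32\mu s^*$ time points.

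*Proof.* Consider the iterations before $T^*$ is first matched. We claim that they do not complete any phase with $\sigma\ge s$.

At an update, $G$ consists of at most $\nu$ segments disjoint from $T$. By Observation 5, $w(G)\le W/(\lambda\sigma)$. The update therefore multiplies $W$ by at most $1+1/\sigma$, and a completed phase ends with $W<Me^R$.

On the other hand, $T^*$ meets all $R\sigma$ cuts used for updates, and $|T^*|\le\sigma$. So one of its points lies in at least $R$ of them. Since $\sqrt\lambda>e$, this point has weight at least
$$\lambda^R\ge e^R\lambda^{R/2}\ge e^RM.$$
This contradiction proves the claim.

Consequently $\sigma<2s$ up to and including the matching iteration. The number of earlier updates is at most $R(1+2+\dots+\sigma)<4sR$. Every other earlier iteration more than doubles $\nu$, and $\nu\le2\min\{\mu,M\}$ throughout. This gives the iteration bound, and $|T|\le\lambda\nu\sigma\le4\lambda\mu s$.

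The weights are integers below $Me^R$. They are constant on each of at most $m+2\nu R\sigma$ segments that partition $X$. Storing these segments, we can perform updates and compute $T(w,B)$ in polynomial time. Lemma 3 covers the computation of the cut. ∎

The theorem holds for all $T^*$ in the same run. If $s$ time points suffice for a bound within 1% of the optimum, the algorithm reaches that bound with the effort stated for $s$, even when $s^*$ is much larger.

### 4.3 Long Horizons and Small Budgets

We now ask what is possible if the refinement step may use unlimited computation. The first step is to show that few discretisations of a given size are relevant, however long the horizon.

Call a point $(a,t)\in T$ *anchored* if $t=\underline t_k(a)$ for some commodity $k$, or $t=t'+\tau(a')$ for some arc $a'$ and some $t'\in T_{a'}$. Call $T$ anchored if all its points are. Put $\Lambda=m(|\mathcal K|+m+s)$.

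**Lemma 7.** There is an anchored $T'$ with $|T'|\le|T^*|$ such that every $T'$-representable solution is $T^*$-representable. There are at most $\Lambda^s$ anchored discretisations with at most $s$ points.

*Proof.* Start from $T^*$. Replace a point $(a,t)$ that is not anchored by $(a,t+1)$, or delete it if the time $t+1$ is already present on $a$. Before this change, no walk has relaxed time $t$ at a consolidation on $a$. So the change does not decrease the rounded value of any of the old relaxed times. By monotonicity of rounding and induction along the walk, no rounded relaxed time decreases. Relaxed too-long paths thus remain relaxed too-long. The sum of $H-t$ over all points decreases, so the process ends, and Lemma 2 gives the first statement.

List the points of an anchored discretisation by increasing time. Each is determined by its arc and its anchor. The anchor is a commodity, an arc with $t'=0$, or an earlier point. This leaves at most $\Lambda-1$ choices per point, and $\sum_{j\le s}(\Lambda-1)^j\le\Lambda^s$. ∎

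**Theorem 8.** Suppose that $s$ and $\mu$ are given.

1. There is a rule that uses at most $2\mu s$ time points and matches $T^*$ within $s\log\Lambda+1$ iterations, independently of $H$.
2. For every integer $\beta\ge1$, there is a rule that uses at most $\beta s$ time points and matches $T^*$ within $M^{2\mu/\beta}s\ln\Lambda+1$ iterations.

*Proof.* Let $\mathcal V$ be the set of anchored discretisations with at most $s$ points that meet all cuts so far. Initially $|\mathcal V|\le\Lambda^s$. Until $T^*$ is matched, $\mathcal V$ contains the $T'$ of Lemma 7. So it suffices to shrink $\mathcal V$ quickly.

For (1), let $w(p)$ count the members of $\mathcal V$ containing $p$, and use $T(w,2\mu s)$. Since $W\le s|\mathcal V|$, the next cut has weight at most $|\mathcal V|/2$. At most half of the members meet it.

For (2), let $\delta=M^{-2\mu/\beta}$. There are at most $M^2$ segments, including the empty one, and hence at most $M^{2\mu}$ unions of $\mu$ segments. Call such a union *bad* if fewer than $\delta|\mathcal V|$ members miss it. The union of $\beta$ independent uniform members of $\mathcal V$ misses a given bad set with probability less than $\delta^\beta=M^{-2\mu}$. So some union $T$ of $\beta$ members meets all bad sets, and we use this $T$. The next cut misses $T$ and is therefore not bad. Thus $|\mathcal V|$ is multiplied by at most $1-\delta\le e^{-\delta}$. ∎

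## 5 Lower Bounds

In all constructions, quantities are 1 and vehicle capacities are $|\mathcal K|$, so each consolidation needs one vehicle. We *allow* a commodity certain routes by giving it a prohibitive flow cost on every arc outside them. Other flow costs are zero unless stated.

### 5.1 Fixing All Conflicts Can Take Exponentially Long

**Theorem 9.** For every $n\ge1$ there is an instance with $O(n)$ arcs and commodities, $H=O(2^n)$, $\mu\le3n+3$ and $s^*\le3n+1$ with the following properties.

1. Every rule whose time points are real times of too-long paths of earlier solutions needs more than $2^n$ iterations.
2. The rules BL, MH, Iterative and Parallel of [12, Section 6.2] need more than $2^n$ iterations and at least $2^n$ time points, however ties are broken.

On this instance, Algorithm 1 with $\lambda=8$ needs $O(n^2)$ iterations and $O(n^2)$ time points.

*Proof.* Let $L=2^n$ and $\Theta=8n+L+4$.

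**The network.** A *chain* passes through the nodes $o,v_0,\dots,v_n,v'_0,\dots,v'_n,d$. The arc $ov_0$ has travel time $\Theta$. The arcs $a^{\rm mid}=v_nv'_0$ and $a^{\rm end}=v'_nd$ have travel time 2.

From $v_{j-1}$ to $v_j$, and from $v'_{j-1}$ to $v'_j$, there are two *branches of index $j$*. The fast branch is one arc of travel time 4. The slow branch consists of two arcs with travel times $2$ and $2+2^{j-1}$.

Two further nodes $z,z'$ are joined to all chain nodes, in both directions, by arcs of travel time 1. So all distances are at most 2. Vehicles cost $2L$ on chain arcs other than $ov_0$ and nothing elsewhere.

**The commodities.** All release times are 0, and deadlines are $3\Theta$ unless stated.

- For each $j$, two commodities go from $z$ to $z'$. One is allowed to pass through either fast branch of index $j$, and the other through either slow branch of index $j$.
- One commodity travels along $a^{\rm mid}$ only, with deadline $\Theta+4n+1$. Another travels along $a^{\rm end}$ only, with deadline $2\Theta-2$.
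- Commodity $k$ goes from $o$ to $d$. It may take $ozd$ at flow cost $L$. It may also follow the chain, paying $2^{j-1}$ on the fast branch $v_{j-1}v_j$.

**The cheap solutions.** The commodities other than $k$ use $3n+2$ distinct costly arcs, at cost $C=2L(3n+2)$. A solution of cost at most $C+L$ has no further vehicle on such arcs. There are two possibilities.

Either $k$ takes $ozd$ and the cost is $C+L$, or $k$ shares a vehicle on every costly arc of its route. In the latter case, it takes one fast and one slow branch of each index. The cost is then $C+x$, where $x\in[0,L-1]$ is the flow cost of $k$, and we say that the solution has *type $x$*. Every type occurs. Along the route of $k$, the real time is
$$t_x=\Theta+4n+L-1-x\ \text{ at }a^{\rm mid},\qquad 2\Theta-3\ \text{ at }a^{\rm end}.$$

The consolidations on $a^{\rm mid}$, $a^{\rm end}$ and $ov_0$ have $\overline t$ equal to $\Theta+4n-1$, $2\Theta-4$ and $2\Theta-2$, respectively. All others have $\overline t\ge2\Theta$. A walk that does not start on $ov_0$ has real times at most $\Theta+1$, so it is not too-long.

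Hence the solutions using $ozd$ are implementable. A solution of type $x$ has exactly two too-long paths: the route of $k$ up to $a^{\rm mid}$, and its entire route. It follows that $\mathrm{OPT}=C+L$ and $\mu\le3n+3$.

**A small conclusive discretisation.** On each branch arc before $v_n$, and on $a^{\rm mid}$, place the earliest time at which $k$ can reach the tail along the chain. These are $3n+1$ points. By induction, the relaxed time of $k$ at $v_j$ is at least $\Theta+4j$ on every route. The path to $a^{\rm mid}$ is therefore relaxed too-long for every type, and $s^*\le3n+1$.

**The run.** Let $x\le L-1$, and suppose that all solutions so far have types below $x$. For a rule as in (1), all time points on $a^{\rm mid}$ then exceed $t_x$. We apply Observation 1 to a solution of type $x$.

Dispatch at the real times before $a^{\rm mid}$. On $a^{\rm mid}$, take $\omega=t_x$ and $\alpha=\Theta+4n-1$, and continue from $\alpha$ without waiting. This saves at least one time unit, so $a^{\rm end}$ is reached in time. Dispatch arcs leaving $z$ at 0 and arcs entering $z'$ at $2\Theta$.

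Thus type $x$ is representable, and the next solution has type at most $x$. All $L$ types must therefore appear before DDD stops, which proves (1).

For (2), every window contains the time 2, so the initialisation by significant time points [12, Section 5.3] adds nothing. The four rules work in the dispatch-node graph of [12], whose nodes also record a commodity. There, both too-long paths give minimal too-long paths, since they violate the deadlines of different commodities. The rules thus make both of them relaxed too-long and keep them so.

The longer path is late by exactly one unit. It is therefore relaxed too-long if and only if all its real times are present, and these points also fix the shorter path. BL and MH insert only real times. Iterative and Parallel choose a minimum number of points, so they insert exactly these. Hence (1) applies, and the final discretisation contains $t_0,\dots,t_{L-1}$ on $a^{\rm mid}$. ∎

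### 5.2 Instances Built from Formulas

The remaining bounds use one construction. Let $\psi$ be a formula in conjunctive normal form with distinguished variables $z_e$ for $e\in U$. We assume that every satisfying assignment makes some $z_e$ true. With new variables $x_0$ and $y_e$, let $\varphi$ consist of the clauses
$$x_0\vee Z\quad(Z\text{ a clause of }\psi),\qquad\neg x_0\vee\neg y_e,\quad y_e\vee\neg z_e,\quad\neg y_e\vee z_e\quad(e\in U).$$
If $x_0$ is true, $\varphi$ says that all $y_e$ and $z_e$ are false. If $x_0$ is false, it says that $y=z$ and that $\psi$ holds.

The network has unit travel times and nodes $o,d$. For every literal it has a *lane* from $o$ to $d$, and the lanes are internally disjoint. There are two kinds, each with three *routes*.

- A *straight* lane is a path of two arcs, each with vehicle cost 9. All three routes equal this path.
- A *circular* lane has nodes $u_1,u_2,u_3$ and the nine arcs $ou_j$, $u_ju_{j+1}$, $u_jd$, with indices modulo 3. Each arc has vehicle cost 2. Route $j$ is $ou_ju_{j+1}u_{j+2}d$.

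The lane of the positive literal $y_e$ is called *site $e$*. All lanes other than sites are straight. We raise the vehicle cost of one arc in the lane of $x_0$ to 10.

All commodities go from $o$ to $d$, by default with release time 0 and deadline $H-1$. For each variable and each $j\in[1,3]$, one commodity is allowed route $j$ in the two lanes of that variable. For each clause, one commodity is allowed route 1 in the lanes of its literals. Let $C$ be 18 times the number of variables.

**Lemma 10.** The solutions of cost at most $C+1$ are exactly those obtained as follows: choose an assignment satisfying $\varphi$, send every commodity along an allowed route in the lane of a true literal, and form one consolidation on each used arc. The cost is $C$ if $x_0$ is false and $C+1$ otherwise. This remains true if further clauses are added to $\varphi$.

*Proof.* For each variable, its three commodities use all arcs of at least one of its lanes. Indeed, one commodity covers the negative lane, and otherwise the three together cover the positive lane. This costs at least $C$ in total, and any further consolidation costs at least 2. So exactly one lane per variable is used, with one consolidation per arc. The clause commodities force the resulting assignment to satisfy $\varphi$. The converse is immediate. ∎

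We call a used site *open*. Different lanes give different components of the consolidation graph, so representability can be checked lane by lane.

The *circular instance* of $\psi$ has circular sites and $H=3m+2$. Let $\mathcal F$ be the family of sets $\{e:z_e\text{ is true}\}$ over the satisfying assignments of $\psi$. Say that $T$ *blocks* a site if it has at least $m$ points on it.

**Lemma 11.** The circular instance has $\mathrm{OPT}=C+1$ and the following properties.

1. If $Y\subseteq U$ meets every member of $\mathcal F$, then some conclusive discretisation has at most $10m|Y|$ points.
2. If $T$ blocks no site of $E\in\mathcal F$, then some $T$-representable solution of cost $C$ has open sites $E$.
3. The conflict graph of a solution of cost at most $C+1$ is determined by its set $E$ of open sites and has $9|E|$ nodes.

*Proof.* Straight lanes contain no too-long path. So the solutions of cost $C+1$, which exist and have no open site, are implementable.

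An open site $e$ carries the three commodities of $y_e$ and the commodity of $y_e\vee\neg z_e$. Its consolidations on $u_1u_2$, $u_2u_3$ and $u_3u_1$ form a cycle. Its other six consolidations lead into or out of this cycle. This gives (3), and it shows that no solution of cost $C$ is implementable.

For (1), take all $3(H-1)\le10m$ points on the three cycle arcs of each site in $Y$. A solution of cost $C$ opens one of these sites. The intervals on its cycle are single times, so the second condition for representability fails around the cycle.

For (2), consider a site that is not blocked. There is a $t\in\{0,3,\dots,3m-3\}$ such that $T$ has no point in $(t,t+3]$ on $u_1u_2$. On that arc, take $\alpha=t$ and $\omega=t+3$. Dispatch $u_2u_3$ at $t+1$ and $u_3u_1$ at $t+2$. Dispatch the arcs leaving $o$ at 0 and those entering $d$ at $H-2$. The windows on the cycle arcs are $[1,H-3]$, so Observation 1 applies. ∎

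If $\mathcal F\ne\emptyset$, every tight discretisation has at least $m$ points. The next two results therefore also hold, up to constant factors, if the $2m$ default points are counted in the size.

### 5.3 The Factor $\mu$

**Definition (Conflict-driven rules).** A rule is *conflict-driven* if it sees the instance except for its costs, and learns from each iteration only the value and the conflict graph of the returned solution.

No limit is placed on its running time. The rules of Section 4 and the four rules in Theorem 9 are conflict-driven. In the lower bounds for this class, we choose which optimal solution the solver returns.

**Theorem 12.** Let $\beta,g\ge1$ be integers. There is a distribution over instances with $\mu=9g$, whose size and horizon are polynomial in $\beta$ and $g$, and a solver with the following property. For every conflict-driven rule, deterministic or randomised, the probability of reaching a tight discretisation within $i$ iterations while never exceeding $\beta s^*$ time points is at most
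$$i\cdot e^{-\mu/(180\beta)}.$$

*Proof.* Let $|U|=20\beta g$, and let $Y$ be a uniformly random $g$-subset of $U$. Let $\psi$ express, using auxiliary variables, that exactly $g$ of the $z_e$ are true, and add the clause $\bigvee_{e\in Y}z_e$. In the circular instance, $Y$ affects only the flow costs of one commodity. By Lemma 11, $\mu=9g$ and $s^*\le10mg$.

A discretisation $T$ with at most $10\beta mg$ points blocks at most half of the sites. Let $E(T)$ consist of the first $g$ sites that it does not block. If $E(T)$ meets $Y$, then $T$ is not tight, and the solver returns a solution of cost $C$ with open sites $E(T)$. This solution is optimal by Lemma 10. In all other cases, the solver returns any optimal solution.

Fix the random choices of the rule. Let $T_1,T_2,\dots$ be the discretisations it selects if every answer has value $C$ and open sites $E(T_j)$. End this sequence before it first exceeds $10\beta mg$ points. By Lemma 11(3), the sequence does not depend on $Y$. The actual run follows it until some $E(T_j)$ misses $Y$, so success requires such a $j\le i$. For each $j$, this event has probability at most
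$$(1-g/|U|)^g\le e^{-g/(20\beta)}.$$
A union bound completes the proof. ∎

A conflict-driven rule with polynomially many iterations must thus exceed $s^*$ by a factor $\Omega(\mu/\log\mu)$ on some instances. One might hope to do better by inspecting the costs or by solving auxiliary integer programs. The next theorem shows that this gains little.

**Theorem 13.** Fix $\varepsilon\in(0,1)$. Given an instance with $H$ in unary and integers $s$ and $\bar\mu\ge\mu$, it is $\Sigma_2^p$-hard to distinguish the following cases:

- some conclusive discretisation has at most $s$ points;
- every tight discretisation has more than $\bar\mu^{1-\varepsilon}s$ points.

*Proof.* We use the extractors of Guruswami, Umans and Vadhan [11, Theorem 1.5], with error $1/4$ and output length half the min-entropy. They give an absolute constant $\gamma$ with the following property. For $2\le2r\le n$, there is a polynomial-time map sending each $x\in\{0,1\}^n$ to a nonempty set $\Delta(x)\subseteq\{0,1\}^r$ of size at most $n^\gamma$. For any $2^{2r}$ distinct strings, their sets together cover more than half of $\{0,1\}^r$.

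We reduce from deciding $\exists x\in\{0,1\}^n\,\forall x'\,\chi(x,x')$ for a Boolean formula $\chi$. Let $N=2^r$ be the least power of two with $N^\varepsilon\ge180n^{\gamma+1}$. By padding $x$, we may assume $2r\le n$. Put $U=\{0,1\}^r$ and
$$Y_x=\bigcup_{i=1}^n\Delta(x_1\ldots x_i0^{n-i}),\qquad\text{so that }|Y_x|\le n^{\gamma+1}.$$

If $|Y|\le N/2$, fewer than $N^2$ strings $x$ satisfy $\Delta(x)\subseteq Y$. We can therefore list all $x$ with $Y_x\subseteq Y$ in polynomial time. To do so, extend prefixes one bit at a time and discard a prefix when the set of its zero-padded string is not contained in $Y$. Fewer than $N^2$ prefixes survive each step.

Let $\mathcal F$ consist of the sets $E\subseteq U$ with $|E|\ge N/2$ such that every $x$ with $Y_x\cap E=\emptyset$ has some $x'$ with $\neg\chi(x,x')$. By the previous paragraph, membership in $\mathcal F$ is an NP condition. The Cook–Levin construction gives, in polynomial time, a formula $\psi$ whose family is $\mathcal F$. Take its circular instance, with $s=10mn^{\gamma+1}$ and $\bar\mu=9N$.

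If $x$ witnesses the quantified formula, then $Y_x$ meets every member of $\mathcal F$. Lemma 11(1) gives the first case. If the quantified formula is false, then $\mathcal F$ contains all sets of size at least $N/2$. By Lemma 11(2), a tight $T$ blocks more than $N/2$ sites. Hence
$$|T|>mN/2\ge90\,m\,n^{\gamma+1}N^{1-\varepsilon}\ge\bar\mu^{1-\varepsilon}s.\qquad∎$$

Consider deterministic algorithms that run in time polynomial in the input length and $H$ and may solve integer programs at unit cost. Algorithm 1 is of this kind and finds a tight discretisation with at most $32\mu s^*$ points. By Theorem 13, no such algorithm always achieves $\mu^{1-\varepsilon}s^*$, unless $\Sigma_2^p=\mathrm P^{\mathrm{NP}}$.

### 5.4 The Logarithmic Factor

**Theorem 14.** Let $s,g,b\ge1$ be integers. For every deterministic conflict-driven rule, there is an instance with $s^*=s$, $\mu=2g$, $H=2^b+2$ and $m$ polynomial in $s,g,b$, and a run on it, such that the following hold.

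1. If the rule never uses more than $B\ge1$ time points, the number of iterations before it reaches a tight discretisation is at least
$$\frac s2\left(\frac{b}{\log(1+2B/(sg))}-1\right).$$
2. It uses at least $sgb$ distinct time points up to and including its first tight discretisation.

*Proof.* **The instance.** We use the construction of Section 5.2 with straight sites, arranged in $s$ *groups* of $g$ sites. Let $Q=2^b-1$. Each site $e$ has $2b$ further variables that encode numbers $L_e,R_e\in[0,Q]$. Each group has a hidden *target* $(e,t)$, consisting of one of its sites and a position $t\in[1,Q]$.

The formula $\psi$ states that:

- the sites with $z_e$ true belong to one group and satisfy $1\le L_e\le R_e$;
- for the target $(e,t)$ of that group, $z_e$ is true and $t\in[L_e,R_e]$.

Using auxiliary variables, $\psi$ has size polynomial in $s,g,b$. We let the targets enter only through unit clauses that fix their bits, so they affect only flow costs.

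For every site $e$ and every $t\in[1,Q]$, add two clauses to $\varphi$:

- the *late* clause $y_e\vee(R_e\ne t)$, whose commodity has release time $t$;
- the *early* clause $y_e\vee(L_e\ne t)$, whose commodity has deadline $t+1$.

Each inequality is a disjunction of $b$ literals. On the first arc of a lane, the windows of these commodities are $[t,Q]$ and $[0,t-1]$, respectively.

A lane that is not a site never carries both late and early commodities. It can be entered at time $Q$ or at time 0, so it has no too-long path. Solutions of cost $C+1$ are thus implementable, and one exists with all $L_e=R_e=0$.

An open site $e$ must carry the late commodity for $R_e$ and the early commodity for $L_e$. Any point in $[L_e,R_e]$ on its first arc therefore makes the solution non-representable. Placing each target on the first arc of its site gives a conclusive discretisation. So $\mathrm{OPT}=C+1$, $s^*\le s$ and $\mu=2g$.

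Say that $T$ *occupies* position $t$ of a site if it contains $t$ on the first arc or $t+1$ on the second. Take an assignment satisfying $\varphi$ with $x_0$ false, and suppose that no open site has an occupied position in $[L_e,R_e]$. Route all late and early commodities that are not forced onto a site through bit lanes. Observation 1 shows that this solution is representable: take $(\alpha,\omega)=(L_e-1,R_e)$ on the first arc of each open site and $(L_e,R_e+1)$ on the second.

The conflict graph of this solution depends only on the open sites and their intervals. We also see that a tight discretisation needs a point in every group, so $s^*=s$.

**The adversary.** Each site has a candidate interval $J_e$, initially $[1,Q]$, and all groups are initially *alive*. Given $T$, the adversary *visits* an alive group with the fewest occupied positions. It replaces each $J_e$ in this group by a longest subinterval without occupied positions. There are two cases.

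- If some interval remains nonempty, it answers with the solution above. The open sites are those of the group with $J_e\ne\emptyset$, and $[L_e,R_e]=J_e$.
- Otherwise the group *dies*. Its target is chosen in one of its candidate intervals from just before the visit. The adversary then makes another visit with the same $T$, if a group is still alive.

Groups that never die receive a target in a final nonempty candidate interval. Since the intervals are nested, all answers are valid for the resulting instance. They have cost $C$ and are optimal. So no discretisation is tight before all groups have died.

**The count.** Give a group the potential $\sum_e\log(|J_e|+1)$. It starts at $gb$ and is zero when the group dies. If $J_e$ contains $x_e$ occupied positions at a visit, then $|J_e|+1$ is divided by at most $x_e+1$. The potential therefore drops by at most $\sum_e\log(x_e+1)$.

Until $\lceil s/2\rceil$ groups have died, the visited group has at most $2B/s$ occupied positions. By concavity, each drop is then at most $g\log(1+2B/(sg))$. Each of the first $\lceil s/2\rceil$ groups to die is thus visited at least $b/\log(1+2B/(sg))$ times. Every visit but its last answers a separate iteration, which proves (1).

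Each drop is also at most $\sum_ex_e$, and the positions counted leave the candidate intervals permanently. A time point occupies at most one position. Summing over all groups proves (2). ∎

For $B=4\lambda\mu s$ and $2^b\ge\max\{sg,\lambda^5\}$, we have $\log M=O(b)$, and (1) gives $\Omega(s\log_\lambda M)$ iterations. This matches the main term of Theorem 6 for every $\lambda\ge8$.

By (2), a rule that never removes points can be forced to hold $\frac12\mu s^*\log(H-2)$ of them. Among deterministic conflict-driven rules of this kind, bisection is therefore optimal up to a factor tending to 2 as $H$ grows. Removing time points improves the best worst-case size guarantee by a factor $\Omega(\log H)$.

## 6 Discussion of Some Extensions

### 6.1 Inexact Solvers

Relaxations are often solved only to a relative gap $\eta$. Lemma 3 does not require $S$ to be optimal. So the bounds on matching $T^*$ remain valid, provided that $\mu$ bounds the conflict graphs of the solutions actually returned. A matching solution costs at least $\mathrm{LB}(T^*)$, so the solver then certifies a lower bound of at least $(1-\eta)\mathrm{LB}(T^*)$.

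### 6.2 Other Interval Relaxations

Consider any relaxation in which a solution has at most $\mu$ events, each assigned an interval of the discretisation of some arc or node. Suppose that feasibility and cost depend on the discretisation only through these intervals. Suppose also that enlarging the intervals preserves feasibility and does not increase cost.

Given an optimal solution for $T$ with intervals $h(c)$, let its cut consist of the segments $(\min h(c),\max h(c)]$. If $T^*$ misses this cut, each $h(c)$ lies within one interval of $T^*$, and so $\mathrm{LB}(T^*)\le\mathrm{LB}(T)$. Thus $T^*$ meets every cut until its bound is reached. The proofs of Theorems 4 and 6 then show that $\mathrm{LB}(T^*)$ is reached with the stated numbers of iterations and time points.

This covers the stronger relaxation of [12, Section 5.2] and node-based interval discretisations. It also covers time-dependent travel times, time-dependent costs and holding costs, whenever the relaxation uses their most optimistic values over the selected intervals.

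## 7 Conclusion

We showed that DDD can compete with the best discretisation of every instance, at the price of a factor $O(\mu)$ in size and $O(\log M)$ iterations per time point of that discretisation. Neither price can be substantially reduced in the models considered. The guarantee does not come from fixing the observed conflicts as cheaply as possible, which can take exponentially long. It comes from recording where any successful discretisation must have a point.

Our results are worst-case statements, and we have not tested the rules computationally. On the usual benchmarks, relaxations grow little during a run [12], so a natural first experiment is to add the midpoints of Theorem 4 to an existing solver when its bound stalls.

Two theoretical questions remain. We do not know whether the horizon-independent bound of Theorem 8 can be achieved with polynomial-time refinement. The exponents in Theorems 8 and 12 also differ by a factor $O(\log M)$.
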